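\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=3cm,vmargin={2.6cm,3cm}]{geometry}
\usepackage{hyperref}
\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0em}{1.7em}{1.2em}%
{\normalfont\large\centering\bfseries}}
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\hspace{0.5em}}
\makeatother
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pe}{P_{\rm e}}
\DeclareMathOperator{\diag}{diag}

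\begin{document}
\title{\sc Inverse scattering on quantum graphs with $\delta$-type coupling
and arbitrary edge lengths
\footnotetext{Mathematics Subject Classification: 34L25, 34B45, 81Q35, 81U40}
\footnotetext{Keywords: Quantum graphs; Inverse scattering problems; Coupling
constants; Weyl matrix}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-12mm}
\centerline{\bf Abstract}\bigskip
We treat the inverse scattering problem for the $\delta$-type coupling
constants of a finite quantum graph without assuming rational independence of
the edge lengths. For all lengths and all complex couplings, one reflection
coefficient leaves finitely many possibilities. We give a sharp bound for their
number and show that they need not be related by a symmetry. If the couplings
are algebraically independent, or if the lengths avoid an explicit finite set of
linear relations, the reflection coefficient determines both the couplings and
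the graph, among all graphs of no greater size.

\section{Introduction}

One of the lasting achievements of the inverse theory of Borg, Gel'fand, Levitan
and Marchenko (see \cite{Marchenko}) is the discovery that a single function of
the energy can encode a differential operator on the half-line, together with
its boundary condition. When the half-line is replaced by a network of intervals,
that is, by a quantum graph \cite{BK,Kurasov}, this principle breaks down.
Different graphs, and different vertex conditions on one graph, may scatter
waves identically. Examples were found by Kurasov and Stenberg \cite{KSt}, Boman
and Kurasov \cite{BoK} and Band, Sawicki and Smilansky \cite{BSS}, and new
families continue to appear \cite{KFL,FLS}.

Uniqueness is restored if the geometry is special and many channels are
accessible, as for trees \cite{AK} and perturbed lattices \cite{BEILL}. For
general graphs the customary remedy is to assume that the edge lengths are
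rationally independent. It was used by Gutkin and Smilansky \cite{GS} and
Kurasov and Nowaczyk \cite{KN} to recover a graph from its spectrum; see
\cite{Nowaczyk} for a partial relaxation in the case of Kirchhoff conditions.
Under the same assumption, Kostrykin and Schrader \cite{KS} proved that one
reflection coefficient determines the compact part of a graph without loops, for
Haar almost all local vertex conditions. They expressed the expectation that only
integer relations with bounded coefficients need to be excluded. Conditions of
$\delta$-type form a null set in their setting and call for a separate study.

On compact graphs, such a study was undertaken by Ershova and Kiselev \cite{EK}
and Ershova, Karpenko and Kiselev \cite{EKK1,EKK2}, who analysed the asymptotics
of the Weyl matrix and found that the ratios of the coupling constants to the
vertex degrees are spectral invariants. The scattering problem was solved by
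Cherednichenko, Kiselev and Silva \cite[Theorem 8.3]{CKS}, see also the
exposition in \cite{CEKRS}. Their theorem states that on a \emph{known} connected
graph with \emph{rationally independent} edge lengths, the scattering matrix
determines \emph{real} coupling constants uniquely and constructively. It is the
starting point of this work, and to our knowledge it has remained the strongest
result on this problem for general graphs.

Our first aim is to find out what happens on a known graph when the lengths are
arbitrary and the couplings are complex. The natural guess is uniqueness up to
the symmetries of the graph, and we show that it is false (Proposition
\ref{prop:example}). What is always true is that one reflection coefficient
leaves at most $N_1!\cdots N_r!$ possibilities, where $N_1,\dots,N_r$ are the
numbers of vertices at the successive distances from the vertex carrying the
lead. This bound is sharp (Theorem \ref{thm:finite}). When the distances are all
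different we obtain uniqueness and an explicit formula, which contains the
uniqueness and reconstruction statement of \cite{CKS} as a special case.

Our second aim is to dispense with the knowledge of the graph. We prove that one
reflection coefficient determines the topology, the lengths, the positions of
all leads and the couplings in each of two situations. In the first, the lengths
are arbitrary, for instance all equal, the couplings are algebraically
independent, and the competing graphs have no more vertices than the given one
(Theorem \ref{thm:couplings}). In particular, the guess above is correct outside
an algebraic hypersurface of couplings, which does not depend on the lengths
(Corollary \ref{cor:generic}). In the second, the couplings are arbitrary, the
$n$ lengths satisfy no integer relation with coefficients bounded by
$2^{n+1}(n+1)!$, and the competing graphs have at most $n$ compact edges
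(Theorem \ref{thm:lengths}). Here one must disregard Kirchhoff vertices of degree
two, which are invisible. This last theorem is the counterpart for $\delta$-type
conditions of the statement expected in \cite{KS}.

Several of our tools are borrowed. The expansion of the scattering matrix over
walks is standard \cite{KoSm,KS}, and reading off incidence relations from short
orbits goes back to \cite{GS,KN}. Counting solutions by B\'ezout's theorem is
familiar from Friedland's work on the additive inverse eigenvalue problem
\cite{Friedland}. Finiteness and generic uniqueness up to symmetries have
analogues for periodic discrete Schr\"odinger operators
\cite{Kappeler,Saburova}, and transcendental potentials on graphs were used for
a different purpose in \cite{KLY}.

We proceed in the following order. Section \ref{sec:graphs} introduces the Weyl
matrix and the scattering data. In Section \ref{sec:remarks} we discuss the
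obstacles to uniqueness and the idea of the proofs. Section \ref{sec:walks}
contains the expansion over walks and its consequences. The problem on a known
graph is treated in Section \ref{sec:known}. Finally, in Sections
\ref{sec:couplings} and \ref{sec:lengths} we recover the graph, for generic
couplings and for generic lengths respectively.

\section{Quantum graphs, Weyl matrices and scattering data}
\label{sec:graphs}

Throughout, $\G$ is a finite connected metric graph with vertices
$V_1,\dots,V_N$, with $n$ compact edges $e$ of lengths $l_e>0$, and with at least
one semi-infinite edge, or \emph{lead}. Loops and multiple edges are allowed. As
in \cite{CKS}, the number $\nu_m$ of leads at $V_m$ is either $0$ or $1$, and in
the latter case $V_m$ is called \emph{external}. The vertex $V_1$ is external and
is called the \emph{root}. We often refer to a vertex by its index.

Each compact edge, including each loop, gives rise to two oppositely directed
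\emph{bonds} $b,\bar b$ of length $l_b=l_e$. We write $b:m\to j$ if $b$ starts at
$V_m$ and ends at $V_j$. The degree $d_m$ of $V_m$ is $\nu_m$ plus the number of
bonds starting at $V_m$. The distance between $V_p$ and $V_q$ is denoted by
$\rho(p,q)$. Primed symbols always refer to a second graph $\G'$ of the same kind.

\begin{definition}
For $a\in\C^N$, the \emph{quantum graph} $(\G,a)$ is the graph $\G$ with the
operator $-d^2/dx^2$, acting on the functions $f$ that are of class $W^{2,2}$ on
each edge, are continuous at the vertices, and whose outgoing derivatives at
$V_m$ add up to $a_mf(V_m)$, $m=1,\dots,N$. We put
$\varkappa:=\diag(a_1,\dots,a_N)$.
\end{definition}

\begin{definition}
An \emph{isomorphism} of metric graphs is a pair of bijections, between their
vertices and between their edges, that preserves incidence, lengths (finite or
infinite) and the root. It is an isomorphism of quantum graphs if it also
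preserves the coupling constants.
\end{definition}

The Weyl matrix of $\G$ (see \cite[Section 7]{CKS}), regarded as a meromorphic
function of the square root $k$ of the energy, acts on $\phi\in\C^N$ by
\[
\bigl(M(k)\phi\bigr)_m=ik\nu_m\phi_m+\sum_{b:m\to j}
\frac{k(\phi_j-\phi_m\cos kl_b)}{\sin kl_b}.
\]
For $\tau>0$ one has $M(i\tau)=-\tau K(\tau)$, where $K(\tau)$ is the real
symmetric matrix given by
\begin{equation}
\label{eq:K}
\bigl(K(\tau)\phi\bigr)_m=\nu_m\phi_m+\sum_{b:m\to j}
\frac{\phi_m\cosh\tau l_b-\phi_j}{\sinh\tau l_b}.
\end{equation}
Since $K(\tau)\to D:=\diag(d_1,\dots,d_N)$ as $\tau\to+\infty$, the inverse
$(M(k)-\varkappa)^{-1}$ exists as a meromorphic function.

Let $V_p$ be external. Consider a continuous solution of $-f''=k^2f$ that equals
$\delta_{pq}e^{-ikx}+S_{qp}e^{ikx}$ on the lead at each external vertex $V_q$. In
terms of the vector $\phi$ of its vertex values, the matching conditions read
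$((M(k)-\varkappa)\phi)_m=2ik\delta_{mp}$. This leads to the following
definition, in which $\Pe:=\diag(\nu_1,\dots,\nu_N)$.

\begin{definition}
The \emph{scattering matrix} of $(\G,a)$ is the matrix function
\[
S(k):=2ik\Pe\bigl(M(k)-\varkappa\bigr)^{-1}\Pe-\Pe
\]
acting in $\Pe\C^N$. Its entry $R:=S_{11}$ is the \emph{reflection coefficient}.
\end{definition}

Being meromorphic, each entry of $S$ is determined by its values for almost all
$k>0$. We shall use it on the imaginary axis, where for large $\tau$
\begin{equation}
\label{eq:S}
S_{qp}(i\tau)+\delta_{pq}=2\bigl[(K(\tau)+\tau^{-1}\varkappa)^{-1}\bigr]_{qp}.
\end{equation}

\begin{remark}
The data in \cite{CKS} are the matrices
\[
\widehat\Sigma_{\rm e}=\bigl[\Pe(M-\varkappa)^{-1}(M^*-\varkappa)\Pe\bigr]
\bigl[\Pe(M^*)^{-1}M\Pe\bigr],\qquad k>0.
\]
As $M-M^*=2ik\Pe$, the first factor equals $-S$. The second factor does not
depend on $a$ and has the inverse $\Pe M^{-1}M^*\Pe$. On a known graph,
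therefore, $\widehat\Sigma_{\rm e}$ and $S$ determine each other.
\end{remark}

\section{Preliminary remarks on the problem}
\label{sec:remarks}

Three observations explain the form of our results and the method of proof.

1) Isomorphic quantum graphs have the same reflection coefficient. Hence, once
equal lengths are admitted, $R$ can at best determine the couplings up to the
automorphisms of $\G$.

2) Symmetry is not the only obstacle. Suppose that all compact edges have unit
length and that the only lead is at the root, and put $\lambda:=\cosh\tau$,
$\mu:=\tau^{-1}\sinh\tau$. If $\phi_1\neq0$ and
\begin{equation}
\label{eq:unit}
(d_m\lambda+a_m\mu)\phi_m=\sum_{b:m\to j}\phi_j,\qquad m=2,\dots,N,
\end{equation}
then (\ref{eq:K}) and (\ref{eq:S}) give, for large $\tau$,
\begin{equation}
\label{eq:unitR}
\frac{2}{1+R(i\tau)}=1+\frac{a_1}{\tau}+\frac1{\sinh\tau}\sum_{b:1\to j}
\Bigl(\lambda-\frac{\phi_j}{\phi_1}\Bigr).
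\end{equation}

\begin{proposition}
\label{prop:example}
There is a graph with five vertices, each of which is fixed by all automorphisms,
on which the coupling vectors $(1,5,10,4,8)$ and $(1,10,5,5,7)$ have the same
scattering matrix.
\end{proposition}

\begin{proof}
Attach a lead to $V_1$ and use edges of unit length. Join $V_1$ to each of
$V_2,V_3$ by one edge. Join $V_4$ to $V_2$ by one edge and to $V_3$ by two. Join
$V_5$ to $V_2$ by three edges and to $V_3$ by two. The degrees are $3,5,5,3,5$.
An automorphism preserves the distance to the root and the degrees, so it fixes
$V_4$ and $V_5$, and then it fixes $V_2$ and $V_3$. For $\xi,\eta\in\C$ put
\[
a=(1,\,5\xi,\,5\eta,\,2\xi+\eta,\,2\xi+3\eta),\qquad
\zeta_2=\lambda+\xi\mu,\qquad\zeta_3=\lambda+\eta\mu.
\]
Substitution shows that $\phi=(5\zeta_2\zeta_3-4,\,\zeta_3,\,\zeta_2,\,1,\,1)$
solves (\ref{eq:unit}). The ratio $(\phi_2+\phi_3)/\phi_1$ is symmetric in $\xi$
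and $\eta$, and by (\ref{eq:unitR}) so is $R$. Take $(\xi,\eta)=(1,2)$ and
$(2,1)$.
\end{proof}

3) In (\ref{eq:S}) the couplings are multiplied by a power of $\tau$, while the
lengths appear in exponentials. These two scales can be separated whatever the
lengths are. The coefficient of each exponential is then a rational function of
$1/\tau$. If several vertices contribute to the same coefficient for the first
time, they do so with weights of one sign, and this makes the problem finite. The
poles of the coefficients, in turn, serve as labels of the vertices when the
couplings are generic.

\section{Expansion of the scattering matrix over walks}
\label{sec:walks}

A \emph{walk} $\gamma$ from $V_p$ to $V_q$ is a sequence of consecutive bonds
$b_1,\dots,b_h$ leading from $V_p$ to $V_q$; the empty walk is allowed if $p=q$.
Its length is denoted by $|\gamma|$. It pays $h+1$ visits to vertices, and it
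\emph{turns back} at the visit between $b_j$ and $b_{j+1}$ if $b_{j+1}=\bar b_j$.

\begin{definition}
Let $t=(t_1,\dots,t_N)$ be independent variables. A visit to $V_m$ contributes
the factor $t_m-1$ if the walk turns back at it, and $t_m$ otherwise (in
particular, if it is the first or the last visit). The \emph{weight} $w(\gamma)$
is the product of these factors. For $T\ge0$ we set
\[
c^{pq}_T(t):=\sum_{\gamma\text{ from }V_p\text{ to }V_q,\ |\gamma|=T}w(\gamma)
\ \in\Z[t].
\]
\end{definition}

Every bounded interval contains only finitely many $T$ with $c_T^{pq}\ne0$. The
next statement is a form of the multiple scattering expansion \cite{KoSm,KS}.

\begin{lemma}
\label{lem:expansion}
Let $t$ range over a bounded subset of $(\C\setminus\{0\})^N$, and define $x_m$
by $t_m=2/(d_m+x_m)$. Then for all sufficiently large $\tau$ and all $p,q$
\begin{equation}
\label{eq:expansion}
2\bigl[(K(\tau)+\diag x)^{-1}\bigr]_{qp}=\sum_Tc_T^{pq}(t)e^{-\tau T}.
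\end{equation}
For each $T_0$ the sum over $T>T_0$ is $O(e^{-\tau T_1})$ with some $T_1>T_0$,
uniformly in $t$.
\end{lemma}

\begin{proof}
The number of walks with $h$ bonds and their weights grow at most exponentially
in $h$, while their lengths are at least $h\min l_e$. So
$\sum_\gamma|w(\gamma)|e^{-\tau|\gamma|}$ is bounded uniformly in $t$ for some
$\tau=\tau_0$. This gives convergence for $\tau\geq\tau_0$ and the estimate of the
tail.

Fix $p$. Let $\phi_m$ be the sum of $w(\gamma)e^{-\tau|\gamma|}$ over the walks
from $V_p$ to $V_m$. Let $\beta_b$ be the same sum over the walks from $V_p$ with
last bond $b$, the factor of the last visit being omitted. By the definition of
the weights,
\begin{equation}
\label{eq:system}
\phi_m=t_m\Bigl(\delta_{mp}+\sum_{b:m\to j}\beta_{\bar b}\Bigr),\qquad
\beta_b=e^{-\tau l_b}(\phi_m-\beta_{\bar b})\quad\text{for }b:m\to j.
\end{equation}
The second equation, written for $b$ and $\bar b$, yields
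$2\beta_{\bar b}=\phi_m-(\phi_m\cosh\tau l_b-\phi_j)/\sinh\tau l_b$. Inserting
this in the first one, we get $((K(\tau)+\diag x)\phi)_m=2\delta_{mp}$. Since $p$
is arbitrary, the matrix is invertible and (\ref{eq:expansion}) holds.
\end{proof}

For a quantum graph $(\G,a)$ we introduce the rational functions
\[
t_m(s):=\frac{2}{d_m+sa_m},\qquad C_T^{pq}(s):=c_T^{pq}\bigl(t(s)\bigr),
\]
which are regular at $s=0$. The superscripts are dropped when $p=q=1$. By
(\ref{eq:S}) and (\ref{eq:expansion}),
\begin{equation}
\label{eq:Sseries}
S_{qp}(i\tau)+\delta_{pq}=\sum_TC_T^{pq}(1/\tau)\,e^{-\tau T}.
\end{equation}
Note that $C_0^{pp}(s)=t_p(s)$, and that this function determines $d_p$ and $a_p$.

\begin{lemma}
\label{lem:separation}
The function $S_{qp}$ determines all the rational functions $C_T^{pq}$, even if
the graph is unknown.
\end{lemma}

\begin{proof}
Suppose that two series of the form (\ref{eq:Sseries}) have different
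coefficients, and let $T$ be the least exponent at which they differ. By Lemma
\ref{lem:expansion}, the difference of their sums is asymptotic to
$c\tau^{-j}e^{-\tau T}$ with some $c\neq0$ and $j\geq0$, so it is not zero.
\end{proof}

The shortest length of a walk from $V_p$ to $V_q$ through $V_m$ is
$\rho_{pq}(m):=\rho(p,m)+\rho(m,q)$. We now describe the way in which $t_m$ first
enters the expansion.

\begin{lemma}
\label{lem:first}
The polynomial $c_T^{pq}$ does not depend on $t_m$ if $\rho_{pq}(m)>T$. If $\cU$
is a set of vertices on which $\rho_{pq}=T$, then
\[
c_T^{pq}(t)=B_\emptyset(t)+\sum_{\emptyset\neq J\subset\cU}B_J(t)\prod_{m\in J}t_m,
\]
where all $B_J$ are integer polynomials in the variables $t_j$, $j\notin\cU$. For
$J\ne\emptyset$ the coefficients of $B_J$ are non-negative, and each $m\in\cU$
belongs to some $J$ with $B_J\neq0$.
\end{lemma}

\begin{proof}
The first claim is clear. A visit to $m\in\cU$ splits a walk of length $T$ into a
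shortest path from $V_p$ to $V_m$ and a shortest path from $V_m$ to $V_q$. Hence
the walk visits $V_m$ only once and cannot turn back at any other visit. In
particular, a walk that meets two vertices of $\cU$ never turns back. The weight
of a walk that meets $\cU$ is therefore either a monomial that is square-free in
the variables from $\cU$, or $t_m-1$ times a monomial in the variables outside
$\cU$. Thus negative terms can only contribute to $B_\emptyset$. Finally, each
$m\in\cU$ lies on some walk of length $T$.
\end{proof}

The leading coefficient of (\ref{eq:expansion}) at $x=0$ is the positive number
\begin{equation}
\label{eq:g}
g_{pq}:=\sum_\gamma\ \prod_{V_j\in\gamma}\frac2{d_j},
\end{equation}
where $\gamma$ runs over the shortest paths from $V_p$ to $V_q$, with their ends
included.

The last lemma of this section shows that only finitely many relations between
the lengths matter. For two graphs with $n$ and $n'$ compact edges, let
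$\mathbf l=(l,l')\in\mathbb R^{n+n'}$ be the vector of all their lengths, and put
\[
\cR(\mathbf l):=\bigl\{\mathbf r\in\{0,\pm1,\pm2\}^{n+n'}:\
\mathbf r\cdot\mathbf l=0\bigr\}.
\]

\begin{lemma}
\label{lem:relations}
Fix the combinatorial structure of $\G$ and $\G'$, including their leads.
\begin{enumerate}
\item The equality $R=R'$ is equivalent to a finite system of polynomial
equations in $(a,a')$ with integer coefficients, which depends on $\mathbf l$
only through $\cR(\mathbf l)$.
\item If $R=R'$ for some $a,a',\mathbf l$, then the same is true for $a,a'$ and
any vector $\tilde{\mathbf l}$ of positive lengths with
$\cR(\tilde{\mathbf l})\supset\cR(\mathbf l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Eliminate $\phi$ from (\ref{eq:system}), where $p=1$. This gives a linear system
for the $\beta_b$, in which $e^{-\tau l_b}$ enters only the equation labelled by
$b$, and does so linearly. By Cramer's rule $1+R(i\tau)=\phi_1=Q/P$, where $P$ and
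$Q$ are polynomials of degree at most two in each $e^{-\tau l_e}$, with
coefficients in $\Z[t]$ evaluated at $t(1/\tau)$, and $P\to1$ as
$\tau\to+\infty$. Therefore
\[
QP'-Q'P=\sum_{\mathbf m\in\{0,1,2\}^{n+n'}}
E_{\mathbf m}\bigl(t(1/\tau),t'(1/\tau)\bigr)e^{-\tau\,\mathbf m\cdot\mathbf l},
\]
where the integer polynomials $E_{\mathbf m}$ do not depend on $\mathbf l$. As in
Lemma \ref{lem:separation}, this vanishes for all large $\tau$ if and only if
\[
\sum_{\mathbf m:\ \mathbf m\cdot\mathbf l=T}E_{\mathbf m}\bigl(t(s),t'(s)\bigr)
\equiv0\qquad\text{for every }T.
\]
The partition of the indices $\mathbf m$ into these groups is determined by
$\cR(\mathbf l)$, and groups can only merge when $\cR(\mathbf l)$ grows. This
proves the second claim. The first follows on multiplying by a fixed power of
$\prod(d_m+sa_m)\prod(d'_m+sa'_m)$ and comparing the powers of $s$.
\end{proof}

\section{Inverse scattering problem on a known graph}
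\label{sec:known}

We recover the couplings in groups, in the order in which they enter the series
(\ref{eq:Sseries}). Different entries of $S$ may be used for different groups.

\begin{definition}
An ordered partition $\cV_1,\dots,\cV_r$ of the vertex set is a \emph{layering} if
for each $j$ there are external vertices $p_j,q_j$, possibly equal, such that
$\cV_j$ is the set of points at which the restriction of $\rho_{p_jq_j}$ to
$\cV_j\cup\dots\cup\cV_r$ attains its minimum. This minimum is denoted by $T_j$.
\end{definition}

We use B\'ezout's theorem (see {\it e.g.} \cite{Shafarevich}) in the following
form. Let $F_1,\dots,F_h$ be polynomials on $\C^h$ with $\deg F_j\le j$, and let
$H_j$ be the homogeneous part of $F_j$ of degree $j$. If the origin is the only
common zero of $H_1,\dots,H_h$, then the map $(F_1,\dots,F_h)$ takes each value at
most $h!$ times.

\begin{proposition}
\label{prop:layers}
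Let $\cV_1,\dots,\cV_r$ be a layering of $\G$. Then at most
$|\cV_1|!\cdots|\cV_r|!$ vectors $a\in\C^N$ have prescribed entries $S_{q_jp_j}$,
$j=1,\dots,r$. If $\cV_j$ consists of one vertex $V_m$, then, with $p=p_j$ and
$q=q_j$,
\begin{equation}
\label{eq:formula}
a_m=-\frac{2}{g_{pm}g_{mq}}\lim_{\tau\to+\infty}\tau e^{\tau T_j}
\bigl(S_{qp}(i\tau)-S^\circ_{qp}(i\tau)\bigr).
\end{equation}
Here $S^\circ$ is the scattering matrix of $\G$ with the couplings equal to those
of $a$ on $\cV_1\cup\dots\cup\cV_{j-1}$ and to zero elsewhere.
\end{proposition}

\begin{proof}
Fix the couplings on the first $j-1$ layers, and write $\cU=\cV_j$, $h=|\cU|$,
$T=T_j$, $p=p_j$, $q=q_j$. For the first claim it suffices to show that at most
$h!$ possibilities remain for $y:=(a_m)_{m\in\cU}$.

The function $C_T^{pq}$ is known by Lemma \ref{lem:separation}. By Lemma
\ref{lem:first} it depends only on $y$ and on the couplings already fixed. Since
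$t_m(s)$ is a function of $sa_m$, the Taylor coefficient of $C_T^{pq}$ at $s^i$,
$i\geq1$, is a polynomial $F_i(y)$ of degree at most $i$. Its homogeneous part
$H_i(y)$ of degree $i$ is the coefficient of $s^i$ in
\[
f(s):=\sum_{\emptyset\ne J\subset\cU}B_J\bigl(t(0)\bigr)\prod_{m\in J}
\frac2{d_m+sa_m}.
\]
Suppose that $H_1(y)=\dots=H_h(y)=0$. Then
$(f(s)-f(0))\prod_{m\in\cU}(d_m+sa_m)$ is a polynomial of degree at most $h$ with
a zero of order at least $h+1$. Hence $f$ is constant. On the other hand, all
terms of $f$ are non-negative at $s=0$. As $s\to\infty$, those for which $J$
contains an index with $a_m\neq0$ tend to zero, and the others are constant. If
$y\neq0$, then by Lemma \ref{lem:first} some term of the first kind is positive
at $s=0$, so that $f(\infty)<f(0)$. Thus $y=0$, and B\'ezout's theorem applies.

Now let $\cU=\{m\}$. The series (\ref{eq:Sseries}) for $S_{qp}$ and
$S^\circ_{qp}$ agree at all exponents smaller than $T$. At the exponent $T$ their
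coefficients differ by
\[
B_{\{m\}}\bigl(t(s)\bigr)\Bigl(\frac2{d_m+sa_m}-\frac2{d_m}\Bigr)
=-\frac{2a_m}{d_m^2}B_{\{m\}}\bigl(t(0)\bigr)s+O(s^2).
\]
The walks contributing to $B_{\{m\}}$ correspond to pairs of shortest paths, from
$V_p$ to $V_m$ and from $V_m$ to $V_q$, and so
$B_{\{m\}}(t(0))=(d_m/2)^2g_{pm}g_{mq}$. This and the tail estimate in Lemma
\ref{lem:expansion} give (\ref{eq:formula}).
\end{proof}

The choice $p_j=q_j=1$ for all $j$ leads to our first main result. Let
$N_1,\dots,N_r$ be the numbers of vertices at the successive positive distances
from the root.

\begin{theorem}
\label{thm:finite}
Let $\G$ be a connected graph with arbitrary edge lengths.
\begin{enumerate}
\item At most $N_1!\cdots N_r!$ vectors $a\in\C^N$ have a prescribed reflection
coefficient. For every sequence $N_1,\dots,N_r$ this bound is attained on some
graph, with real couplings.
\item If the distances $\rho(1,m)$ are pairwise different, then $R$ determines
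$a\in\C^N$ uniquely, and the couplings are found one after another from
(\ref{eq:formula}) with $p=q=1$. This is the case whenever the lengths satisfy no
non-trivial linear relation with coefficients in $\{0,\pm1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The root, followed by the sets of vertices at equal distance from it, is a
layering, and Proposition \ref{prop:layers} applies. The bound is attained on the
star with a lead at its centre and $N_j$ pendant edges of length $j$,
$j=1,\dots,r$: take distinct couplings and permute them within each layer.
Finally, shortest paths from the root to two different vertices have different
sets of edges. If their lengths are equal, we get a non-trivial relation with
coefficients in $\{0,\pm1\}$.
\end{proof}

\section{Recovery of the graph for generic couplings}
\label{sec:couplings}

We first show that the polynomials $c_T$, in contrast to their values along one
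curve $t(s)$, always determine the graph.

\begin{lemma}
\label{lem:rigidity}
Let $\G$ and $\G'$ have $N$ vertices each, and suppose that for all $T$
\begin{equation}
\label{eq:identity}
c_T(u_1/d_1,\dots,u_N/d_N)=c'_T(u_1/d'_1,\dots,u_N/d'_N)
\end{equation}
as polynomials in $u$. Then $V_m\mapsto V'_m$ extends to an isomorphism of metric
graphs.
\end{lemma}

\begin{proof}
The case $T=0$ gives $d_1=d_1'$. Put $L:=D^{-1/2}KD^{-1/2}$ and
$Y:=\diag(y_1,\dots,y_N)$, where $|y_m|\le1/2$. Lemma \ref{lem:expansion} with
$u_m=2/(1+y_m)$, that is, with $x_m=d_my_m$, shows that for large $\tau$
\[
\bigl[(L(\tau)+Y)^{-1}\bigr]_{11}=\bigl[(L'(\tau)+Y)^{-1}\bigr]_{11}.
\]
The matrices $\Gamma:=L^{-1}$ and $\Gamma':=(L')^{-1}$ are symmetric. Their
entries are positive for large $\tau$, by (\ref{eq:expansion}) and (\ref{eq:g}).
Comparing the terms of first and second order in $Y$, we obtain
\[
\Gamma_{1j}^2=(\Gamma'_{1j})^2,\qquad
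\Gamma_{1j}\Gamma_{jm}\Gamma_{m1}=\Gamma'_{1j}\Gamma'_{jm}\Gamma'_{m1}
\qquad\text{for all }j,m.
\]
Hence $\Gamma=\Gamma'$. By analyticity, $L(\tau)=L'(\tau)$ for all $\tau>0$. In
other words, $K'=\Theta K\Theta$ with $\Theta:=(D'D^{-1})^{1/2}$.

As $\tau\to0$, the matrix $\tau K(\tau)$ tends to the weighted Laplacian
$\mathcal L$ given by $(\mathcal L\phi)_m=\sum_{b:m\to j}(\phi_m-\phi_j)/l_b$.
Since $\G$ is connected, its kernel consists of the constant vectors. The same is
true of $\mathcal L'=\Theta\mathcal L\Theta$. So $\Theta$ is a multiple of the
identity, and $\Theta=I$ because $d_1=d_1'$. Thus $K=K'$.

For $j\neq m$, the function $-K_{mj}$ is the sum of $1/\sinh\tau l_e$ over the
edges joining $V_m$ and $V_j$. Its asymptotics as $\tau\to+\infty$ gives the least
of their lengths and its multiplicity. Subtracting the corresponding terms and
repeating, we find all of them. After the contribution of these edges has been
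removed from $K_{mm}$, there remains $\nu_m+2\sum\tanh(\tau l_e/2)$, where the sum
is over the loops at $V_m$. The limits as $\tau\to0$ and $\tau\to+\infty$ give
$\nu_m$ and the number of loops. The sum of $1-\tanh(\tau l_e/2)$ then gives the
lengths of the loops in the same way as before.
\end{proof}

Recall that $a_1,\dots,a_N$ are \emph{algebraically independent} if no non-zero
polynomial with rational coefficients vanishes at $a$. Almost all vectors in
$\mathbb R^N$, as well as in $\C^N$, have this property. Our second main result
places no restriction on the lengths of either graph, or on $a'$.

\begin{theorem}
\label{thm:couplings}
Suppose that the coupling constants of $(\G,a)$ are algebraically independent. If
$(\G',a')$ has at most $N$ vertices and $R'=R$, then $(\G',a')$ is isomorphic to
$(\G,a)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:separation}, $C_T=C'_T$ for all $T$. Fix $m$, and put
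$T=2\rho(1,m)$ and $s_m:=-d_m/a_m$. By Lemma \ref{lem:first},
$c_T=B_\emptyset+B_{\{m\}}t_m$, where $B_\emptyset$ and $B_{\{m\}}\neq0$ are integer
polynomials in the other variables. The numbers
\[
t_j(s_m)=\frac{2}{d_j-d_ma_j/a_m},\qquad j\neq m,
\]
are finite and algebraically independent, so $B_{\{m\}}$ does not vanish at them.
Hence $s_m$ is a pole of $C_T$.

The $N$ points $s_m$ are distinct, and each pole of a function $C'_T$ has the form
$-d'_j/a'_j$. It follows that $\G'$ has exactly $N$ vertices, which can be numbered
so that $a'_m/d'_m=a_m/d_m$ for all $m$. Since $C_0=C_0'$, the root of $\G'$
receives the number $1$. We now have
\[
t_m(1)=\frac{u_m}{d_m},\qquad t'_m(1)=\frac{u_m}{d'_m},\qquad\text{where}\quad
u_m:=\frac2{1+a_m/d_m}.
\]
The equality $C_T(1)=C'_T(1)$ says that (\ref{eq:identity}) holds at this point
$u$. Both sides of (\ref{eq:identity}) have rational coefficients, and
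$u_1,\dots,u_N$ are algebraically independent, so (\ref{eq:identity}) holds
identically. By Lemma \ref{lem:rigidity} the metric graphs are isomorphic. In
particular $d'_m=d_m$, whence $a'_m=a_m$.
\end{proof}

If the number of edges is bounded, one polynomial inequation can replace
algebraic independence.

\begin{corollary}
\label{cor:generic}
For all $N$ and $n$ there is a non-zero polynomial $Z\in\Z[a_1,\dots,a_N]$ with the
following properties. Let $\G$ have $N$ vertices and at most $n$ compact edges, of
arbitrary lengths, and let $Z(a)\ne0$.
\begin{enumerate}
\item Every quantum graph with at most $N$ vertices, at most $n$ compact edges and
the same reflection coefficient as $(\G,a)$ is isomorphic to $(\G,a)$.
\item A vector $a'\in\C^N$ gives the same scattering matrix on $\G$ as $a$ if and
only if it is obtained from $a$ by an automorphism of $\G$ that fixes all external
vertices.
\end{enumerate}
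\end{corollary}

\begin{proof}
There are finitely many choices for the two combinatorial graphs and the set
$\cR(\mathbf l)$. Fix one that occurs. The set $\cR(\mathbf l)$ records which edges
have equal lengths, so it determines the isomorphisms between the metric graphs.
By Lemma \ref{lem:relations}, the set of pairs $(a,a')$ for which $R=R'$ but the
quantum graphs are not isomorphic is therefore independent of $\mathbf l$. It is
described by finitely many polynomial equations and inequations over $\Q$.

By the Chevalley--Tarski elimination theorem \cite[Section 3.2]{Marker}, the
projection of this set to the space of $a$ is a finite union of non-empty sets
$\{f_1=\dots=f_h=0,\ f_0\neq0\}$, where the $f_j$ are polynomials over $\Q$. By
Theorem \ref{thm:couplings}, none of them contains a point with algebraically
independent coordinates, so each involves a non-trivial equation. Let $Z$ be the
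product of all the polynomials so obtained, with denominators cleared, and of
$\prod_{j<m}(a_j-a_m)$. This proves the first claim.

If $S=S'$ on $\G$, then $a'$ is obtained from $a$ by an automorphism. Moreover,
$a'_p=a_p$ at each external vertex, because $C_0^{pp}=t_p$. As the entries of $a$
are distinct, the automorphism fixes these vertices. The converse is clear.
\end{proof}

\begin{remark}
1. It follows that on a given graph the scattering matrix determines almost every
coupling vector uniquely if and only if each automorphism that fixes the external
vertices fixes all vertices.

2. Algebraic independence cannot be weakened to rational independence in Theorem
\ref{thm:couplings}. The following example is modelled on the potentials with
one-sided Fourier series of \cite{Gasymov}. Consider the wheel with five spokes
and unit edges, with a lead and the coupling $\pi^2$ at the hub. Label the rim
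vertices by $j\in\Z/5\Z$ and give them the couplings $\pi+\omega^{\epsilon j}$,
where $\omega=e^{2\pi i/5}$ and $\epsilon\in\{1,2\}$. These six numbers are
rationally independent. Indeed, $\pi$ is transcendental, so the coefficients of a
relation vanish at the hub, add up to zero on the rim, and annihilate
$1,\omega,\dots,\omega^4$; the last property forces them to be equal. Let the value
at the hub be $1$ and write $\phi_j=\sum_h\hat\phi_h\omega^{hj}$ on the rim. Then
(\ref{eq:unit}) becomes
\[
\Lambda_h\hat\phi_h+\mu\hat\phi_{h-\epsilon}=\delta_{h0},\qquad
\Lambda_h:=3\lambda+\pi\mu-2\cos(2\pi h/5),\qquad h\in\Z/5\Z.
\]
Hence $\sum_j\phi_j=5\hat\phi_0
=5\bigl(\Lambda_0+\mu^5/(\Lambda_1\Lambda_2\Lambda_3\Lambda_4)\bigr)^{-1}$, and by
(\ref{eq:unitR}) the function $R$ does not depend on $\epsilon$. The two quantum
graphs are not isomorphic, since the vertices with couplings $\pi+1$ and
$\pi+\omega$ are adjacent only for $\epsilon=1$. We do not know whether rational
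independence suffices for real couplings.
\end{remark}

\section{Recovery of the graph for generic lengths}
\label{sec:lengths}

We now allow all couplings. A vertex $V_m$ other than the root is called
\emph{removable} if $d_m=2$ and $a_m=0$, or equivalently if $t_m(s)\equiv1$. Such
a vertex imposes no condition and clearly cannot be detected. We begin with
rationally independent lengths. In this section a \emph{closed walk} is a walk
from the root to itself, and all weights are evaluated at $t=t(s)$.

\begin{proposition}
\label{prop:independent}
Suppose that $(\G,a)$ has no removable vertices and that its $n$ edge lengths are
rationally independent. If $(\G',a')$ has at most $n$ compact edges and $R'=R$,
then $(\G',a')$ is isomorphic to $(\G,a)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the shortest closed walks through an edge.} Two walks in $\G$ have
equal length only if they traverse each edge equally often. In particular, the
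shortest path $\gamma_X$ from the root to a vertex $X$ is unique, and these paths
form a spanning tree $\mathbb T$. Let $\Pi_X$ be the product of $t_m(s)$ over the
vertices of $\gamma_X$. For a compact edge $e$, let $\theta_e$ be the least length
of a closed walk that uses $e$. There are two cases.
\begin{enumerate}
\item[(i)] The edge $e$ is not in $\mathbb T$ and has ends $U,V$, possibly equal.
Then $\theta_e=|\gamma_U|+|\gamma_V|+l_e$. This length is attained by two mutually
reverse walks, each of weight $\Pi_U\Pi_V$. We put $\sigma_e:=2$.
\item[(ii)] The edge $e$ is in $\mathbb T$ and joins $U$ to its child $W$. Then
$\theta_e=2|\gamma_U|+2l_e$. This length is attained by one walk, of weight
$(t_W-1)\Pi_U^2$. We put $V:=U$ and $\sigma_e:=t_W-1$.
\end{enumerate}
In both cases $C_{\theta_e}=\sigma_e\Pi_U\Pi_V\not\equiv0$. The set of edges used by
such a shortest walk identifies $e$, so the numbers $\theta_e$ are distinct.
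Enumerate the edges $e_1,\dots,e_n$ in increasing order of $\theta_e$. The shortest
closed walks through $e_j$ use only $e_1,\dots,e_j$. The numbers $\theta_e$ are thus
related to the lengths by an invertible triangular integer matrix, and are
rationally independent.

\emph{Step 2: the graph $\G'$ satisfies the same hypotheses.} By Lemma
\ref{lem:separation}, $C'_T=C_T$ for all $T$. So the exponents $T$ with
$C'_T\not\equiv0$ span a space of dimension $n$ over $\Q$. Hence $\G'$ has exactly
$n$ compact edges, with rationally independent lengths. A closed walk of non-zero
weight never turns back at a removable vertex. It therefore traverses the two
edges at such a vertex equally often, or uses neither if one of them is a lead.
This would reduce the dimension to at most $n-1$, so $\G'$ has no removable
vertices. Step 1 now applies to $\G'$ as well.

\emph{Step 3: adding the edges one by one.} Let $\mathbb H_j$ be the subgraph of
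$\G$ formed by the root and $e_1,\dots,e_j$. By Step 1, it contains $\gamma_X$ for
each of its vertices $X$. We show by induction that there is an isomorphism from
$\mathbb H_j$ to $\mathbb H'_j$ that preserves the functions $t_m(s)$, and thus the
couplings and the degrees in the whole graphs. For $j=0$ this follows from
$C_0=C'_0$.

Suppose that $\mathbb H_{j-1}$ and $\mathbb H'_{j-1}$ have been identified with one
graph $\mathbb H$. The paths $\gamma_X$, $X\in\mathbb H$, are then the same in both
graphs, and so are the weights of the walks contained in $\mathbb H$. Hence the
sum $\widetilde C_T$ of the weights of all other closed walks of length $T$ is the
same for $\G$ and $\G'$. Write $e=e_j$. The least $T$ with
$\widetilde C_T\not\equiv0$ is $\theta:=\theta_e$, and
\begin{equation}
\label{eq:theta}
\widetilde C_\theta=\sigma_e\Pi_U\Pi_V.
\end{equation}
Here $U,V\in\mathbb H$, and in case (ii) $W\notin\mathbb H$. We claim that the
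functions $\widetilde C_T$ determine the unordered pair $U,V$.

Let $f$ be an edge of $\mathbb T\cap\mathbb H$, joining $X$ to its child $Y$. A
closed walk of length $\theta+2l_f$ uses each edge as often as a shortest closed
walk through $e$ does, except for two extra passages through $f$. It consists of a
walk in $\mathbb T\cap\mathbb H$ from the root to one of $U,V$, a passage through
$e$ (there and back in case (ii)), and a walk in $\mathbb T\cap\mathbb H$ from the
other of $U,V$ to the root. A walk in a tree traverses the edges of the path
between its ends an odd number of times, and all other edges an even number of
times. So both extra passages belong to the same piece, and the other piece is a
shortest path.

Consider a walk from the root to $U$ with these two extra passages. If $f$ lies on
$\gamma_U$, there is exactly one such walk, of weight $\Pi_U(t_Y-1)(t_X-1)$. If $X$
lies on $\gamma_U$ and $f$ does not, there is exactly one, of weight
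$\Pi_U(t_Y-1)t_X$. Otherwise there is none. The same holds for $V$. Let
$\chi_X\in\{0,1,2\}$ be the number of paths among $\gamma_U,\gamma_V$ that contain
$X$. Adding up the contributions, we obtain
\[
\widetilde C_{\theta+2l_f}=\widetilde C_\theta\,(t_Y-1)(\chi_Xt_X-\chi_Y).
\]
Since $Y$ is not removable, $t_Y\not\equiv1$, so this identity determines $\chi_Y$
from $\chi_X$. At the root $\chi=2$, and hence $\chi$ is determined on all of
$\mathbb H$. A vertex $X$ occurs in the pair $U,V$ exactly $\chi_X-\sum\chi_Y$ times,
where the sum is over its children in $\mathbb H$. This proves the claim.

Thus $e_j$ and $e'_j$ have the same pair $U,V$, and by (\ref{eq:theta}) the same
factor $\sigma$. In case (i) $\sigma=2$, whereas in case (ii)
$\sigma(0)=2/d_W-1\leq1$. So the two edges are of the same type, and in case (ii)
their new ends have the same function $t_W$. Their lengths are found from $\theta$
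and therefore coincide. This completes the induction.

For $j=n$ we obtain an isomorphism of the compact parts that preserves couplings
and degrees. It also preserves the leads, since $\nu_m$ is $d_m$ minus the number of
bonds starting at $V_m$.
\end{proof}

Our third main result follows from this proposition by deforming the lengths with
the help of Lemma \ref{lem:relations}.

\begin{theorem}
\label{thm:lengths}
Let $(\G,a)$, $a\in\C^N$, have $n$ compact edges and no removable vertices. Suppose
that
\[
\sum_er_el_e\ne0\quad\text{for all }r\in\Z^n\setminus\{0\}\text{ with }
\max_e|r_e|\le2^{n+1}(n+1)!.
\]
If $(\G',a')$ has at most $n$ compact edges and $R'=R$, then $(\G',a')$ is
isomorphic to $(\G,a)$.
\end{theorem}

\begin{proof}
Let $\Lambda\subset\mathbb R^{n+n'}$ be the linear span of $\cR(\mathbf l)$, and
choose a basis $(r_j,r'_j)$ of $\Lambda$ from $\cR(\mathbf l)$. We first show that
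$\Lambda$ contains no non-zero vector of the form $(r,0)$.

If it did, the vectors $r'_j\in\Z^{n'}$ would be linearly dependent. Take a minimal
dependent subfamily. It has $h+1$ members and rank $h$, where $0\le h\le n'\le n$.
By Cramer's rule it satisfies a non-trivial relation $\sum\alpha_jr'_j=0$ whose
coefficients are, up to sign, minors of order $h$ of a matrix with entries in
$\{0,\pm1,\pm2\}$. In particular $|\alpha_j|\le2^hh!$. The integer vector
$r=\sum\alpha_jr_j$ is non-zero, because the vectors $(r_j,r'_j)$ are independent.
It satisfies $r\cdot l=0$ and $|r_e|\le2^{h+1}(h+1)!$, contrary to the hypothesis.

It follows that for each $r\in\Z^n\setminus\{0\}$ the equation $r\cdot\tilde l=0$
defines a proper subspace of $\Lambda^\perp$. The complement of these countably
many subspaces is dense in $\Lambda^\perp$. So $\mathbf l\in\Lambda^\perp$ is the
limit of a sequence of positive vectors
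$\tilde{\mathbf l}=(\tilde l,\tilde l')\in\Lambda^\perp$ in which the components of
$\tilde l$ are rationally independent. For each of them
$\cR(\tilde{\mathbf l})\supset\cR(\mathbf l)$. By Lemma \ref{lem:relations}, the two
quantum graphs with the lengths $\tilde l$ and $\tilde l'$ have equal reflection
coefficients, and by Proposition \ref{prop:independent} they are isomorphic. There
are only finitely many bijections between the vertices and between the edges, so
one isomorphism serves for a subsequence. Passing to the limit, we see that it
also preserves the original lengths.
\end{proof}

\begin{remark}
1. Any two quantum graphs that both satisfy the hypotheses of Theorem
\ref{thm:couplings}, or both satisfy those of Theorem \ref{thm:lengths}, are
isomorphic as soon as they have the same reflection coefficient. Indeed, one can
take the larger of them as $\G$.

2. For an otherwise arbitrary $\G'$, the restrictions on its size cannot be
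dropped, even if removable vertices are excluded. A loop of length $2l$ can be
replaced by two pendant edges of length $l$ with zero couplings at their ends. This
does not change $R$, since after the new vertices are eliminated both
configurations contribute $2\tanh\tau l$ to the diagonal of $K(\tau)$.

3. We do not claim that the constant $2^{n+1}(n+1)!$ is optimal. When the graph is
known, it can be replaced by $1$, as Theorem \ref{thm:finite} shows.
\end{remark}

\end{document}
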